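\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\wt}{\widetilde}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[Spectral pairs and the Hodge--Riemann relations]{Spectral pairs, Alexander modules,\\ and the Hodge--Riemann relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

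\begin{document}

\begin{abstract}
Let $D\subset\C^{n+1}$ be a hypersurface of degree $d$ with isolated singularities, transversal at infinity. Liu and Maxim bounded each spectral pair of the $n$-th Alexander module of its complement by a sum of local spectral pairs, and also by a spectral pair at infinity. We show that the contribution of a singular point $x$ can be multiplied by $\min\{1,c_x/d\}$, where $c_x$ depends only on the germ $(D,x)$. For plane curves and eigenvalues other than $1$ we prove two more inequalities, both sharp. The square of a global spectral pair is at most the sum of the squares of the local ones. Moreover, unless the curve consists of concurrent lines, Libgober's bound $d-2$ for the multiplicity of a root of the Alexander polynomial drops to $d/2-1$, or to $2d/3-1$ for roots of order six.
\end{abstract}

\maketitle

\section{Introduction}

Fix a reduced polynomial $f$ of degree $d$ on $\C^{n+1}$, $n\ge1$, and write
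$$D=\{f=0\},\qquad \U=\C^{n+1}\setminus D,\qquad V=\overline D\subset\PP^{n+1}.$$
We assume that the singular set $\Sigma$ of $D$ is finite, and that $f$ is \emph{transversal at infinity}, meaning that the hyperplane at infinity meets all strata of $V$ transversally. Then $\Sigma$ is also the singular set of $V$. Let $\U^c$ be the infinite cyclic cover of $\U$ determined by $f:\U\to\C^*$. This paper is about how large the Alexander module $H^n(\U^c)$ can be, given the degree and the singularities of $D$.

Section 2 collects the background and defines a constant $c_x$ for each singular point. Section 3 proves a bound valid in every dimension. Section 4 treats plane curves.

\subsection{Hypersurfaces with isolated singularities}

Libgober's divisibility theorems \cite{L82,L94} compare $H^n(\U^c)$ with the cohomology of the local Milnor fibers $F_x$, $x\in\Sigma$, and of the Milnor fiber $F_\infty$ of the top degree part of $f$. Maxim \cite{Max} extended them to non-isolated singularities. Dimca--Libgober \cite{DL} and Liu \cite{Liu} constructed a mixed Hodge structure (MHS) on $H^n(\U^c)$, later placed in a general framework in \cite{EGHMW}.

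For $\alpha\in[0,1)$ and $\lambda=e^{2\pi i\alpha}$, the \emph{spectral pair} $h^{p,q}_\alpha(\,\cdot\,)$ is the dimension of the $\lambda$-eigenspace of the semisimple part of the monodromy on $Gr_F^pGr^W_{p+q}H^n(\,\cdot\,)$. Put $w_\alpha=n$ for $\alpha>0$, and $w_0=n+1$. Liu and Maxim \cite[Theorem 1.1]{LM} proved that $h^{p,q}_\alpha(\U^c)$ vanishes unless $p+q=w_\alpha$, and that
\begin{equation}\label{eq:LM}
h^{p,q}_\alpha(\U^c)\le\min\Big\{\sum_{x\in\Sigma}h^{p,q}_\alpha(F_x)\,;\ h^{p,q}_\alpha(F_\infty)\Big\}\qquad(\alpha>0).
\end{equation}
For $\alpha=0$ their bound has the extra term $h^{p,q}(H^n(D))$ in the first entry.

For $p+q=w_\alpha$, set
$$s^{p,q}_\alpha(x)=h^{p,q}_\alpha(F_x)-h^{p-1,q-1}_\alpha(F_x),\qquad J_\lambda(x)=\sum_{p+q=w_\alpha}s^{p,q}_\alpha(x).$$
Thus $J_\lambda(x)$ counts the Jordan blocks of size one and eigenvalue $\lambda$ of the local monodromy. In Definition \ref{def:c} we introduce a number $c_x$ which depends only on the analytic germ $(D,x)$. It satisfies
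$$c_x\le\max_E\frac{\ord_E(f)}{\ord_E(\mathfrak m_x)},$$
where $E$ runs over the exceptional divisors of any embedded resolution of the germ dominating the blow-up of $x$. For instance, $c_x\le m$ for an ordinary $m$-fold point. Our main result is the following (see Theorem \ref{t:main}).

\begin{thm}\label{A}
Assume that $f$ is reduced of degree $d$ and transversal at infinity, and that $D$ has only isolated singularities. If $(n,\alpha)\ne(1,0)$ and $p+q=w_\alpha$, then
$$h^{p,q}_\alpha(\U^c)\le\sum_{x\in\Sigma}\min\Big\{1,\frac{c_x}{d}\Big\}\,s^{p,q}_\alpha(x).$$
\end{thm}

This implies the local bounds of Liu and Maxim term by term. For fixed singularity types it improves them by a factor of order $d$. In the excluded case the exact value is known: $h^{1,1}_0(\U^c)+1$ is the number of components of $D$ (see \cite[Section 3.3]{LM}).

Let $e_\lambda=\sum_{p,q}h^{p,q}_\alpha(\U^c)$ be the multiplicity of $\lambda$ as a root of the Alexander polynomial. Theorem \ref{A} yields the bound
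$$e_\lambda\le\Big(\sum_{x\in\Sigma}c_xJ_\lambda(x)\Big)^{n/(n+1)},\qquad (n,\lambda)\neq(1,1),$$
which does not involve $d$ and is sublinear in the number of singular points. It also shows that the defect of a nodal hypersurface of odd dimension $n\geq 3$ is at most $2|\Sigma|/d$. See Corollaries \ref{c:free} and \ref{c:defect}.

\begin{remark}
The new feature of Theorem \ref{A} is the factor $c_x/d$. Passing from $h^{p,q}_\alpha(F_x)$ to $s^{p,q}_\alpha(x)$ and dropping the term $h^{p,q}(H^n(D))$ can be done with known facts on vanishing cycles; compare \cite[Chapter 6]{Di}, \cite{DS} and \cite{JS}. The bound \eqref{eq:LM}, like the recent bounds of Maxim--Messina \cite{MM} for fibers of polynomial maps, comes from an embedding into a sum of local groups, so each local term has coefficient one. We compare instead the Hodge \emph{norms} of a class and of its restrictions. Lower bounds on the singularities needed for a non-zero defect, as in \cite{Ch,Lin}, are of a different kind, and can be stronger than ours when the defect is small.
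\end{remark}

\subsection{Plane curves}

For $n=1$, both entries of \eqref{eq:LM} can be improved further. The local one has a quadratic form with no constants (see Theorem \ref{t:square}).

\begin{thm}\label{B}
Let $D$ be a reduced plane curve, transversal at infinity. For $\alpha>0$ and $p+q=1$,
$$h^{p,q}_\alpha(\U^c)^2\le\sum_{x\in\Sigma}s^{p,q}_\alpha(x)^2\qquad\text{and}\qquad e_\lambda^2\le\sum_{x\in\Sigma}J_\lambda(x)^2 .$$
\end{thm}

For curves, the entry at infinity in \eqref{eq:LM} reads $h^{0,1}_{j/d}(\U^c)\le j-1$. It refines Libgober's bound $e_\lambda\le d-2$ for $\lambda\neq1$. Both bounds are attained by $d$ concurrent lines. For all other curves we have the following (see Theorem \ref{t:inf}).

\begin{thm}\label{C}
Let $D$ be a reduced plane curve of degree $d$, transversal at infinity, which is not a union of concurrent lines.
\begin{itemize}
\item[(a)] For $1\le j\le d-1$, we have $h^{0,1}_{j/d}(\U^c)\le\max\{(j-1)/2\,;\ 2j-d-1\}$.
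\item[(b)] If $\lambda\neq1$ does not have order six, then $e_\lambda\le d/2-1$. If $\lambda$ has order six, then $e_\lambda\le 2d/3-1$.
\end{itemize}
\end{thm}

The value $d/2-1$ is reached in every even degree $d\geq4$. The sextic with nine cusps gives equality in Theorem \ref{B} and in the bound for order six.

\begin{remark}
The use of wedge products of $1$-forms on cyclic covers goes back to de Franchis and Comessatti; see \cite{CC,Sak}. Theorem \ref{C} is an eigenvalue-by-eigenvalue counterpart of Xiao's inequality $q\le(g+1)/2$ for surfaces with a linear pencil \cite{Xi}, which here would concern only the sum of the $e_\lambda$. Xie--Yu--Zheng \cite{XYZ} recently applied the Hodge index theorem to the class of $i\omega\wedge\overline\omega$, and proved that essential line arrangements have no monodromy eigenvalue of order at least six. Theorem \ref{B} uses the same classes, for arbitrary curves and for all $\omega$ at once.

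For curves with only nodes and cusps, Kloosterman \cite{Kl} improved a bound of Cogolludo-Agust\'in and Libgober \cite{CL} to roughly $e_\lambda\le0.445\,d$ for large $d$. We do not improve his estimate for that class of curves. Theorems \ref{B} and \ref{C} put no restriction on the singularities.
\end{remark}

\noindent{\it Convention.} Cohomology has complex coefficients, and all Hodge structures are defined over $\Q$. The monodromy operator $T$ is the inverse of the pull-back by the geometric monodromy. This agrees with the formula $h^{0,1}_{j/d}(F_\infty)=j-1$ in \cite{LM}.

\section{Preliminaries}

In this section we replace the Alexander module by the cohomology of an algebraic variety, recall the Hodge theory that we need, and define $c_x$.

\subsection{Alexander modules}

Write $\PP=\PP^{n+1}$, let $\wt f$ be the homogenization of $f$, and put
$$X=\{z^d=\wt f\}\subset\PP^{n+2},\qquad \wt F=X\setminus\{z=0\}\cong\{\wt f=1\}.$$
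Then $X\to\PP$ is a cyclic cover branched along $V$, with deck group generated by $\sigma:z\mapsto e^{2\pi i/d}z$. We identify its singular set with $\Sigma$. On the cohomology of the Milnor fiber $\wt F$ we have $T=\sigma^*$.

\begin{thm}[{\cite[Proposition 4.9]{L94}, \cite[Corollary 6.5]{Liu}; see \cite[Section 3]{LM}}]\label{t:known}
There are morphisms of MHS $H^n(\wt F)\cong H^n(\U^c)\hookrightarrow H^n(F_\infty)$ which commute with the monodromy. The part of $H^n(\U^c)$ with eigenvalues $\neq1$ is pure of weight $n$, and the part with eigenvalue $1$ is pure of weight $n+1$.
\end{thm}

We set $\cH=H^n(\wt F)$. Its $\lambda$-eigenspace is $\cH_\lambda=\bigoplus_{p+q=w_\alpha}\cH_\lambda^{p,q}$, and $\dim\cH^{p,q}_\lambda=h^{p,q}_\alpha(\U^c)$.

Let $B_x$ be a Milnor ball at $x\in\Sigma$, and let $\wt F_x\subset\wt F$ be the preimage of $B_x\setminus D$. In the affine chart where $X=\{z^d=f\}$, the Milnor fiber $F_x$ is the subset $\{z=\varepsilon\}$ of $\wt F_x$. This gives a restriction map
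$$r_x:\cH\to H^n(F_x).$$
It commutes with $T$, since $z$ is multiplied by $e^{2\pi i/d}$ when $f$ goes once around $0$. It is also a morphism of MHS. Indeed, if $\iota:\wt F\hookrightarrow X$ is the inclusion, then $r_x$ is the composition $H^n(\wt F)\to H^n((R\iota_*\C)_x)\to H^n((\psi_z\C)_x)$. Both maps come from mixed Hodge modules \cite{Sa}, and the MHS on nearby cycles is unchanged by the base change $f=z^d$.

\begin{lem}\label{l:res}
\begin{itemize}
\item[(i)] $\dim r_x(\cH^{p,q}_\lambda)\le s^{p,q}_\alpha(x)$.
\item[(ii)] Let $(n,\lambda)\ne(1,1)$. If $\omega\in\cH_\lambda$ and $r_x(\omega)=0$, then $\omega$ vanishes on $\wt F_x$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $N$ be the logarithm of the unipotent part of the local monodromy, and put $w=w_\alpha$. The weight filtration on $H^n(F_x)_\lambda$ is that of $N$ with center $w$ \cite{St}. Hence $N:Gr^W_w\to Gr^W_{w-2}$ is onto, and the $(p,q)$-part of its kernel has dimension $s^{p,q}_\alpha(x)$. Since $T$ is semisimple on $\cH$, we have $Nr_x=0$. By strictness, $r_x(\cH_\lambda^{p,q})$ embeds in that $(p,q)$-part.

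(ii) Up to homotopy, $z$ makes $\wt F_x$ a fibration over a circle with fiber $F_x$. By the Wang sequence, the kernel of $H^n(\wt F_x)\to H^n(F_x)$ is a quotient of $H^{n-1}(F_x)$. It is zero for $n\ge2$. For $n=1$ it is spanned by the $\sigma$-invariant class of $dz/z$.
\end{proof}

\subsection{Hodge theory of V-manifolds}

Let $Y$ be a projective V-manifold, i.e., a projective variety with quotient singularities, of dimension $m$. Its cohomology satisfies Poincar\'e duality, is pure, and obeys the Hodge--Riemann relations \cite{St,Sa}. The latter say the following. Let $L$ be an ample $\Q$-divisor, and let $0\ne a\in H^{p,q}(Y)$ satisfy $L^{m-k+1}a=0$, where $k=p+q\le m$. Then
\begin{equation}\label{eq:HR}
\epsilon_{p,q}\int_Ya\,\overline a\,L^{m-k}>0,\qquad \epsilon_{p,q}=i^{p-q}(-1)^{k(k-1)/2}.
\end{equation}
Note that $\epsilon_{p,q}=-\epsilon_{p-1,q-1}$.

If $G=\bigcup G_j\subset Y$ is a divisor whose irreducible components are V-manifolds, the Gysin maps fit into an exact sequence
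\begin{equation}\label{eq:Del}
\bigoplus_jH^{k-2}(G_j)(-1)\to H^k(Y)\to W_kH^k(Y\setminus G)\to0 .
\end{equation}
This follows from Poincar\'e duality and \cite[Th\'eor\`eme 8.2.4, Proposition 8.2.7]{De}.

\subsection{The local constant}

A \emph{$\Q$-resolution} of $(D,x)$ is a projective birational morphism $\pi_x:S_x\to\PP$ which is an isomorphism over $\PP\setminus\{x\}$ and has the following property. Near each point over $x$, the variety $S_x$ is a quotient of $\C^{n+1}$ by a finite diagonal group. Moreover, those among the exceptional prime divisors $E_i$ and the strict transform $\wt V$ which pass through that point are images of distinct coordinate hyperplanes. Embedded resolutions with simple normal crossings are examples. Write
$$\pi_x^*V=\wt V+M_x,\qquad M_x=\sum m_iE_i,\qquad a_i=\ord_{E_i}(\mathfrak m_x).$$

\begin{definition}\label{def:c}
A $\Q$-divisor $Z_x=\sum z_iE_i$ is \emph{admissible} if $-Z_x$ is $\pi_x$-ample and $0<z_i\le a_i$ for all $i$. We set
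$$c_x=\inf\ \max_i\ m_i/z_i,$$
where the infimum is over all $\Q$-resolutions and all admissible divisors.
\end{definition}

Each $\pi_x$ is the blow-up of an $\mathfrak m_x$-primary ideal, so $c_x$ depends only on the analytic germ $(D,x)$.

\begin{example}\label{ex:c}
(1) Suppose that $\pi_x$ dominates the blow-up of $x$, so that $-\sum a_iE_i$ is $\pi_x$-nef. Take an effective exceptional divisor $Z'$ with $-Z'$ relatively ample. Then $(1-\varepsilon)\sum a_iE_i+\varepsilon'Z'$ is admissible for $0<\varepsilon'\ll\varepsilon\ll1$. Hence $c_x\le\max m_i/a_i$.

(2) Suppose that the germ is semi-weighted homogeneous of degree $m$, for coprime weights with minimum $w_{\min}$. The weighted blow-up is a $\Q$-resolution with a single exceptional divisor $E$, and $w_{\min}E$ is admissible. Hence $c_x\le m/w_{\min}$. In particular, $c_x\le m$ for an ordinary $m$-fold point, and $c_x\le k+1$ for a point of type $A_k$.
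\end{example}

\section{Spectral pairs of hypersurfaces with isolated singularities}

In this section we construct Hermitian forms on $\cH^{p,q}_\lambda$: a positive definite one $Q_\xi$, coming from a hyperplane section, and a semipositive one for each singular point. The local forms add up to at least $d\,Q_\xi$, while each of them is at most a local constant times $Q_\xi$. Theorem \ref{A} then follows by taking traces.

\subsection{A projective model}\label{s:model}

For every $x\in\Sigma$ choose a $\Q$-resolution and an admissible divisor $Z_x$. Put $\gamma_x=\max m_i/z_i$, so that $M_x\le\gamma_xZ_x$. Let $\pi:S\to\PP$ be obtained by performing all these modifications. Let $\xi$ be the pull-back of the hyperplane class, and $Z=\sum_xZ_x$. The strict transform of $V$ in $S$ has class
\begin{equation}\label{eq:V}
[\wt V]=d\,\xi-\sum_xM_x .
\end{equation}

The class $\xi-\varepsilon Z$ is ample for small $\varepsilon>0$, and $\xi\cdot Z_x=0$ in cohomology. Moreover,
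\begin{equation}\label{eq:nef}
\xi-Z_x\ \text{ is nef for every }x\in\Sigma .
\end{equation}
Indeed, it is non-negative on curves contracted by $\pi$. If an irreducible curve $C$ is not contracted, take a hyperplane $\Lambda$ through $x$ which does not contain $\pi(C)$. Since $z_i\le a_i$, the divisor $\pi^*\Lambda-Z_x$ is effective, and its support does not contain $C$.

Fix $\alpha,p,q$ with $p+q=w_\alpha$ and $(n,\alpha)\neq(1,0)$. We now define a projective V-manifold $Y$ of dimension $k+1$, a finite map $\phi:Y\to S$, and a subspace $A\subset H^{p',q'}(Y)$ with $p'+q'=k$. In both cases below, $G_x\subset Y$ is the preimage of $x$, the $G_j$ are the irreducible components of $G=\bigcup_xG_x$, and $Y^\circ=Y\setminus G$.

\smallskip
\noindent{\it Case I: $\alpha>0$.} Let $Y$ be the normalization of $S$ in the function field of $X$. Thus $k=n$ and $Y^\circ=X\setminus\Sigma$. Locally over the exceptional divisor, $\phi$ is a cover of a simplicial toric chart branched only along the toric boundary. So $Y$ is again locally simplicial toric, and $Y$ and the $G_j$ are V-manifolds. Put $(p',q')=(p,q)$ and $A=H^{p,q}(Y)_\lambda$. Since $\sigma$ fixes the divisor $\{z=0\}$ pointwise, the Gysin sequence gives $H^n(Y^\circ)_\lambda\cong\cH_\lambda$.

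\smallskip
\noindent{\it Case II: $\alpha=0$ and $n\ge2$.} Let $Y=\wt V$ and let $\phi$ be the inclusion. Thus $k=n-1$ and $Y^\circ=V\setminus\Sigma$. Again $Y$ and the $G_j$ are V-manifolds. Put $(p',q')=(p-1,q-1)$ and
$$A=\{a\in H^{p',q'}(Y)\ :\ \phi_*a\text{ vanishes on }\PP\setminus\Sigma\}.$$
We have $\cH_1=H^n(\PP\setminus V)$, and $H^n(\PP\setminus\Sigma)=H^n(\PP)$ maps to zero in this group. So the residue map identifies $\cH_1$ with the kernel of the Gysin map $H^{n-1}(Y^\circ)(-1)\to H^{n+1}(\PP\setminus\Sigma)$.

\smallskip
Let $K=\ker\big(H^k(Y)\to H^k(Y^\circ)\big)$. In both cases \eqref{eq:Del} gives an exact sequence
\begin{equation}\label{eq:A}
0\to A_0\to A\to\cH^{p,q}_\lambda\to0,
\end{equation}
where $A_0=K^{p,q}_\lambda$ in Case I and $A_0=K^{p',q'}$ in Case II. We use the same symbol for a class on $S$ and for its pull-back to $Y$.

\begin{lem}\label{l:prim}
We have $\xi^2a=0$ for all $a\in A$.
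\end{lem}

\begin{proof}
Let $\Lambda\subset\PP$ be a general linear subspace of codimension two. Its preimage $Y_\Lambda\subset Y$ is a smooth hypersurface in a projective space $\PP^k$. This space is the cone over $\Lambda$ in Case I, and $\Lambda$ itself in Case II. The Gysin map $H^k(Y_\Lambda)\to H^{k+2}(\PP^k)$ is dual to the restriction $H^{k-2}(\PP^k)\to H^{k-2}(Y_\Lambda)$, so it is bijective by the Lefschetz theorem.

This Gysin map kills $a|_{Y_\Lambda}$. In Case I the reason is that $\sigma$ acts trivially on $H^*(\PP^k)$. In Case II the image is $(\phi_*a)|_\Lambda=0$. Hence $a|_{Y_\Lambda}=0$, and so $\xi^2a=0$.
\end{proof}

\subsection{Hermitian forms}

Each $\Q$-divisor class $L$ on $S$ defines a Hermitian form
$$Q_L(a,b)=\epsilon_{p',q'}\int_Ya\,\overline b\,L$$
on $A$, which depends linearly on $L$. To control its sign we must choose the lifts in \eqref{eq:A} with care. In the spirit of \cite{dCM}, we set
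$$\cP=\{a\in A\ :\ (Za)|_{G_j}=0\ \text{ for all }j\}.$$
By \eqref{eq:Del} and Poincar\'e duality on the $G_j$, a class $a\in A$ lies in $\cP$ if and only if
\begin{equation}\label{eq:orth}
\int_YZ\,a\,\kappa=0\quad\text{for all }\kappa\in K.
\end{equation}
By comparing Hodge types, and eigenvalues in Case I, it is enough to test \eqref{eq:orth} on $\kappa\in\overline{A_0}$. Thus $\cP$ is the $Q_Z$-orthogonal of $A_0$ in $A$.

\begin{prop}\label{p:pos}
The map $\cP\to\cH^{p,q}_\lambda$ is an isomorphism. On $\cP$, the form $Q_\xi$ is positive definite, and
$$0\le Q_{M_x}\le\gamma_x\,Q_\xi\qquad\text{for all }x\in\Sigma.$$
\end{prop}

\begin{proof}
Let $L=t\xi-\sum t_xZ_x$ be ample on $S$. It is then ample on $Y$, as $\phi$ is finite. For $a\in\cP$, the class $Z_xa$ vanishes on every $G_j$, so $Z_x^2a=0$. Also $\xi Z_x=0$, and $Z_xZ_y=0$ for $x\neq y$. With Lemma \ref{l:prim} this gives $L^2a=0$. By \eqref{eq:HR},
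\begin{equation}\label{eq:ample}
Q_L\ \text{ is positive definite on }\cP\text{ for every such }L.
\end{equation}

Let $a\in\cP\cap A_0$. Then $Q_Z(a,a)=0$. Also $\xi a=0$, because a general hyperplane misses $\Sigma$. So $Q_{\xi-\varepsilon Z}(a,a)=0$, and $a=0$. On the other hand, $\dim\cP\ge\dim A-\dim A_0$, since $\cP$ is the orthogonal of $A_0$. Hence $A=\cP\oplus A_0$, which proves the first claim.

For $a\in\cP$, the class $a|_{G_j}$ lies in the middle cohomology of $G_j$ and is killed by the ample class $-Z|_{G_j}$. Applying \eqref{eq:HR} on $G_j$, we get $\epsilon_{p',q'}\int_{G_j}a\overline a\ge0$. Therefore $Q_E\ge0$ on $\cP$ for every effective exceptional $\Q$-divisor $E$ on $S$. In particular,
$$0\le Q_{M_x}\le\gamma_xQ_{Z_x}\qquad\text{and}\qquad Q_\xi=Q_{\xi-\varepsilon Z}+\varepsilon Q_Z>0 .$$
Finally, $(\xi-Z_x)+t(\xi-\varepsilon Z)$ is ample for all rational $t>0$, by \eqref{eq:nef}. Letting $t\to0$ in \eqref{eq:ample} gives $Q_{Z_x}\le Q_\xi$.
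\end{proof}

From now on we identify $\cP$ with $\cH^{p,q}_\lambda$.

\begin{prop}\label{p:sum}
On $\cP$ we have $d\,Q_\xi\le\sum_xQ_{M_x}$.
\end{prop}

\begin{proof}
By \eqref{eq:V}, we must show that $Q_{\wt V}(a,a)\le0$ for $a\in\cP$.

In Case I, $\sigma$ fixes $\phi^{-1}(\wt V)$ pointwise. Since $\lambda\ne1$, the class $a$ vanishes on this divisor, and $Q_{\wt V}(a,a)=0$.

In Case II, consider $b=\phi_*a\in H^{p,q}(S)$, which lies in the middle degree $n+1$. We claim that $b$ is primitive for $\xi-\varepsilon Z$. First, $\xi b=0$, because $b$ vanishes on $\PP\setminus\Sigma$. To see that $Zb=0$, we pair it with an arbitrary $u\in H^{n-1}(S)$. Since $H^{n-1}(\PP\setminus\Sigma)=H^{n-1}(\PP)$, we can write $u=\pi^*u_0+u_1$, where $u_1$ vanishes on $\PP\setminus\Sigma$. As $n-1>0$, the class $\pi^*u_0$ is divisible by $\xi$, so $Z\pi^*u_0=0$. As $\phi^*u_1\in K$, we get from \eqref{eq:orth} that
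$$\int_SZ\,b\,u_1=\int_YZ\,a\,\phi^*u_1=0 .$$
This proves the claim. By \eqref{eq:HR} on $S$ and the self-intersection formula,
$$0\le\epsilon_{p,q}\int_Sb\,\overline b=-\epsilon_{p',q'}\int_Ya\,\overline a\,[\wt V]=-Q_{\wt V}(a,a).$$
\end{proof}

\begin{prop}\label{p:loc}
If $a\in\cP$ and $r_x(a)=0$, then $a|_{G_j}=0$ for all $G_j\subset G_x$. In particular, the rank of $Q_{M_x}$ on $\cP$ is at most $s^{p,q}_\alpha(x)$.
\end{prop}

\begin{proof}
Let $Y_x\subset Y$ be the preimage of $B_x$, and let $\omega\in\cH_\lambda^{p,q}$ correspond to $a$. By Lemma \ref{l:res}(ii), $\omega$ vanishes on $\wt F_x$. It follows that $a$ vanishes on $Y_x\setminus G_x$. In Case I this comes from the Gysin sequence of $\{z=0\}$, as before. In Case II, $\omega$ vanishes on $B_x\setminus D$, which is finitely covered by $\wt F_x$, so its residue vanishes on $Y_x\setminus G_x$.

Thus $a|_{Y_x}$ comes from $H^k_{G_x}(Y_x)=H^k_{G_x}(Y)$. So there is a class $a'$ in
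$$K_x=\ker\big(H^k(Y)\to H^k(Y\setminus G_x)\big)\subset K$$
which agrees with $a$ on all $G_j\subset G_x$. Now $K_x$ is a Hodge substructure, and $H^k(Y)\to\bigoplus_{G_j\subset G_x}H^k(G_j)$ is a morphism of Hodge structures. In Case I both are compatible with $\sigma$. We may therefore replace $a'$ by its component of the same type and eigenvalue as $a$, and assume that $a'\in K_x\cap A_0$.

The class $a'$ agrees with $a\in\cP$ on the components of $G_x$, and it vanishes on all other $G_j$. Hence $a'\in\cP\cap A_0=0$, which proves the first claim. The second follows from Lemma \ref{l:res}(i).
\end{proof}

\subsection{The local bound}

We can now prove Theorem \ref{A}.

\begin{thm}\label{t:main}
If $(n,\alpha)\ne(1,0)$ and $p+q=w_\alpha$, then
$$h^{p,q}_\alpha(\U^c)\le\sum_{x\in\Sigma}\min\{1,c_x/d\}\,s^{p,q}_\alpha(x).$$
\end{thm}

\begin{proof}
Write $s_x=s^{p,q}_\alpha(x)$ and $\Sigma'=\{x\in\Sigma:\gamma_x>d\}$. Let $\cP'\subset\cP$ be the intersection of the kernels of the forms $Q_{M_x}$ with $x\in\Sigma'$. By Proposition \ref{p:loc},
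$$\dim\cP-\dim\cP'\le\sum_{x\in\Sigma'}s_x .$$
Give $\cP'$ the inner product $Q_\xi$, and let $R_x$ be the self-adjoint operator on $\cP'$ which represents $Q_{M_x}$. Then $R_x=0$ for $x\in\Sigma'$. For the other points, Propositions \ref{p:pos} and \ref{p:loc} show that $R_x$ has eigenvalues in $[0,\gamma_x]$ and rank at most $s_x$. Taking traces in Proposition \ref{p:sum}, we obtain
$$d\cdot\dim\cP'\le\sum_{x\notin\Sigma'}\tr R_x\le\sum_{x\notin\Sigma'}\gamma_xs_x .$$
Hence $\dim\cP\le\sum_x\min\{1,\gamma_x/d\}s_x$. The choices at different points are independent, so we may let each $\gamma_x$ tend to $c_x$.
\end{proof}

\begin{remark}
If $f$ is homogeneous with an isolated singularity at $0$, then $H^n(\U^c)\cong H^n(F_0)$ and $c_0\le d$. So Theorem \ref{t:main} is an equality. In particular, in no dimension can the constant $m$ for an ordinary $m$-fold point be lowered.
\end{remark}

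\begin{cor}\label{c:free}
If $(n,\lambda)\ne(1,1)$, then $e_\lambda^{\,n+1}\le\big(\sum_xc_xJ_\lambda(x)\big)^n$.
\end{cor}

\begin{proof}
Summing Theorem \ref{t:main} over $p$ gives $d\,e_\lambda\le\sum_xc_xJ_\lambda(x)$. The dimension of $H^n(F_\infty)_\lambda$ is the number of tuples in $\{1,\dots,d-1\}^{n+1}$ with a prescribed sum modulo $d$, or zero if $\lambda^d\neq1$. So $e_\lambda\le d^n$ by Theorem \ref{t:known}, and $e_\lambda^{n+1}\le(d\,e_\lambda)^n$.
\end{proof}

\begin{cor}\label{c:defect}
Let $V\subset\PP^{n+1}$, $n\ge2$, be a hypersurface of degree $d$ with isolated singularities. Then its defect satisfies
$$b_{n+1}(V)-b_{n-1}(V)\le\frac1d\sum_{x\in\Sigma}c_xJ_1(x).$$
If all singular points are nodes, the defect is at most $2|\Sigma|/d$.
\end{cor}

\begin{proof}
Take a general hyperplane at infinity. By Lefschetz duality, $\cH_1=H^n(\PP\setminus V)$ is dual to the cokernel of the injection $H^{n+1}(\PP)\to H^{n+1}(V)$. Since $b_{n+1}(\PP)=b_{n-1}(V)$, the defect equals $e_1$. Now apply Theorem \ref{t:main} and Example \ref{ex:c}.
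\end{proof}

\section{Spectral pairs of plane curves}

In this section $n=1$ and $\lambda\neq1$. We take $S$ to be smooth, and $Y$ as in Case I of Section \ref{s:model}. Here $K=0$ by \eqref{eq:Del}. Hence $\cP=A$ and $\cH_\lambda=H^1(Y)_\lambda$.

\subsection{A quadratic local bound}

\begin{thm}\label{t:square}
The map
$$\bigoplus_xr_x\otimes r_x:\ \cH_\lambda\otimes\cH_{\overline\lambda}\longrightarrow\bigoplus_{x\in\Sigma}r_x(\cH_\lambda)\otimes r_x(\cH_{\overline\lambda})$$
is injective. Consequently,
$$h^{p,q}_\alpha(\U^c)^2\le\sum_xs^{p,q}_\alpha(x)^2\quad(p+q=1),\qquad e_\lambda^2\le\sum_xJ_\lambda(x)^2.$$
\end{thm}

\begin{proof}
For $a\in\cH_\lambda$ and $b\in\cH_{\overline\lambda}$, the product $ab\in H^2(Y)$ is $\sigma$-invariant. So it is the pull-back of a unique class
$$\beta(a,b)\,\xi+\sum_x\eta_x(a,b)\in H^2(S),$$
where $\beta(a,b)\in\C$ and $\eta_x(a,b)$ is a combination of the exceptional curves over $x$. These summands are mutually orthogonal.

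We have $\beta(a,b)=\frac1d\int_Yab\,\xi$. Applying Proposition \ref{p:pos} to each Hodge type, we see that $\beta$ is a perfect pairing. The intersection form on the exceptional curves is non-degenerate, so $\eta_x(a,b)$ is determined by the restrictions of $a$ and $b$ to the curves $G_j\subset G_x$. Since $\ker r_x$ is compatible with the Hodge decomposition, Proposition \ref{p:loc} shows that $\eta_x(a,b)$ depends only on $r_x(a)$ and $r_x(b)$.

Let also $a'\in\cH_\lambda$ and $b'\in\cH_{\overline\lambda}$. All four classes have degree one, so $(ab)(a'b')+(ab')(a'b)=0$. On $S$ this identity reads
\begin{multline}\label{eq:four}
\beta(a,b)\beta(a',b')+\beta(a,b')\beta(a',b)\\
=-\sum_x\big(\eta_x(a,b)\cdot\eta_x(a',b')+\eta_x(a,b')\cdot\eta_x(a',b)\big).
\end{multline}
For fixed $a'$ and $b'$, the term of $x$ on the right is a bilinear function of $r_x(a)$ and $r_x(b)$.

Now let $\sum_la_l\otimes b_l$ be in the kernel of the map in the statement. By means of $\beta$, identify it with the endomorphism $u(a')=\sum_l\beta(a',b_l)\,a_l$ of $\cH_\lambda$. Put $(a,b)=(a_l,b_l)$ in \eqref{eq:four} and sum over $l$. The right side vanishes, and we get
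$$\beta\big(\tr(u)\,a'+u(a'),\,b'\big)=0\qquad\text{for all }a',b'.$$
Thus $u=-\tr(u)\,\mathrm{Id}$. Taking traces gives $(1+e_\lambda)\tr(u)=0$, so $u=0$.

The two inequalities follow from Lemma \ref{l:res}(i), by comparing dimensions on $\cH^{p,q}_\lambda\otimes\overline{\cH^{p,q}_\lambda}$ and on the whole tensor product, respectively.
\end{proof}

\begin{remark}
When each $r_x$ has rank at most one on $\cH_\lambda^{p,q}$, the identity \eqref{eq:four} on this space is the equation of a weighted complex projective $2$-design. The last step of the proof is then the classical lower bound for the size of such a design, in the tradition of \cite{DGS}.
\end{remark}

\subsection{The bound at infinity}

Let $1\le j\le d-1$. The classes in $H^{1,0}(Y)$ with eigenvalue $e^{-2\pi ij/d}$ are closed $1$-forms, regular on $X\setminus\Sigma$. Each can be written as $\theta/z^j$, with $\theta$ a rational section of $\Omega^1_{\PP^2}(j)$. Let $\Theta_j$ be the space of these sections $\theta$. Then
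$$\dim\Theta_j=h^{0,1}_{j/d}(\U^c),\qquad e_\lambda=\dim\Theta_j+\dim\Theta_{d-j}\quad\text{for }\lambda=e^{2\pi ij/d}.$$
The \emph{rank} of $\Theta_j$ is the rank of the subsheaf of $\Omega^1_{\PP^2}(j)$ that it generates. This makes sense by the next lemma.

\begin{lem}\label{l:wedge}
Every $\theta\in\Theta_j$ is regular on $\PP^2$. For $\theta'\in\Theta_{j'}$, the section $\theta\wedge\theta'$ of $\cO(j+j'-3)$ vanishes on $V$. In particular, it is zero if $j+j'\le d$.
\end{lem}

\begin{proof}
The cover is unramified off $V$, so $\theta$ is regular there. At a smooth point of $V$, take coordinates $(y_1,y_2)$ with $y_1=z^d$, and write $\theta=g_1\,\mathrm dy_1+g_2\,\mathrm dy_2$. The form
$$\theta/z^j=d\,g_1z^{d-1-j}\,\mathrm dz+g_2z^{-j}\,\mathrm dy_2$$
is regular, and the orders of $g_1,g_2$ in $z$ are multiples of $d$. So $g_1$ is regular and $g_2$ is divisible by $y_1$. All claims follow, since sections extend across the finite set $\Sigma$.
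\end{proof}

\begin{lem}\label{l:two}
If $\Theta_j$ has rank two, then $\dim\Theta_j\le2j-d-1$ and $\Theta_{d-j}=0$.
\end{lem}

\begin{proof}
Let $\ell$ be a general line, and let $\mathcal E\subset\Omega^1_{\PP^2}(j)|_\ell$ be the subsheaf generated by $\Theta_j$. It is a globally generated bundle of rank two on $\ell\cong\PP^1$, so $h^0(\mathcal E)=\deg\mathcal E+2$. By Lemma \ref{l:wedge}, the map $\det\mathcal E\to\cO_\ell(2j-3)$ vanishes at the $d$ points of $\ell\cap V$. Hence $\deg\mathcal E\le2j-3-d$. Since $Q_\xi$ is definite, no non-zero form $\theta/z^j$ vanishes on the preimage of $\ell$. So $\Theta_j$ embeds in $H^0(\mathcal E)$, and the bound follows.

By Lemma \ref{l:wedge}, an element of $\Theta_{d-j}$ has zero wedge product with two generically independent sections. It is therefore zero.
\end{proof}

\begin{lem}\label{l:one}
Assume that $V$ is not a union of concurrent lines. If $\Theta_j$ has rank at most one, then $\dim\Theta_j\le(j-1)/2$.
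\end{lem}

\begin{proof}
Let $h=\dim\Theta_j$. We may assume that $h\ge1$. There is a section $\theta_0$ of some $\Omega^1_{\PP^2}(e)$, with finitely many zeros, such that the elements of $\Theta_j$ are of the form $P\theta_0$ with $P$ homogeneous of degree $j-e$.

We claim that $\theta_0$ is not tangent to a pencil of lines. Suppose that it is, and let the pencil be given by a quotient $u$ of two linear forms. For $0\neq\theta\in\Theta_j$, write $\theta/z^j=g\,\mathrm du$. This form is closed, so the rational function $g^d$ on $\PP^2$ is a function of $u$ alone. Since $f$ is reduced, the order of $g^d$ along each component of $V$ is congruent to $-j$ modulo $d$, hence non-zero. So every component of $V$ is a line of the pencil, a contradiction.

The bundle $\Omega^1_{\PP^2}(e)$ has no sections for $e\le1$. For $e=2$, every non-zero section is tangent to a pencil of lines. Hence $3\le e\le j$, which settles the case $h=1$.

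Let $h\ge2$, and let $\rho:\PP^2\dashrightarrow\PP^{h-1}$ be the map given by the polynomials $P$. If $P\theta_0/z^j$ and $P'\theta_0/z^j$ are closed, then $\mathrm d(P'/P)\wedge\theta_0=0$. So the image of $\rho$ is a non-degenerate curve, of degree at least $h-1$, and the general fiber of $\rho$ is tangent to $\theta_0$. Let $\delta$ be the degree of this fiber. Restricting $\rho$ to a general line gives
$$\delta\,(h-1)\le j-e\le j-3 .$$
If $\delta=1$, the general fibers are lines, and any two of them meet in the finite indeterminacy set of $\rho$. Then infinitely many of them pass through one point, so $\theta_0$ is tangent to the pencil of lines through that point. This was excluded. Thus $\delta\ge2$, and $h\le(j-1)/2$.
\end{proof}

\begin{thm}\label{t:inf}
Assume that $V$ is not a union of concurrent lines. Then
$$h^{0,1}_{j/d}(\U^c)\le\max\{(j-1)/2\,;\ 2j-d-1\}\qquad(1\le j\le d-1).$$
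For $\lambda\ne1$ we have $e_\lambda\le d/2-1$, unless $\lambda$ has order six, in which case $e_\lambda\le2d/3-1$.
\end{thm}

\begin{proof}
The first claim follows from Lemmas \ref{l:two} and \ref{l:one}.

For the second, we may assume that $\lambda$ has finite order $r$ dividing $d$. The monodromy is defined over $\Q$, so $e_\lambda$ depends only on $r$. We may therefore take $\lambda=e^{2\pi ij/d}$ with
$$\frac jd=\begin{cases}
1/2,& r=2,\\
1/2+1/(2r),& r\text{ odd},\\
1/2+1/r,& r\equiv0\pmod4,\\
1/2+2/r,& r\equiv2\pmod4,\ r\ge6.
\end{cases}$$
In each case the fraction has denominator $r$ in lowest terms. We have $2j-d\le d/2$ if $r\ne6$, and $2j-d=2d/3$ if $r=6$.

If $\Theta_j$ has rank two, then $e_\lambda\le2j-d-1$ by Lemma \ref{l:two}, and we are done. Otherwise $\Theta_j$ has rank at most one. So does $\Theta_{d-j}$, by Lemma \ref{l:wedge}, because $2(d-j)\le d$. Lemma \ref{l:one} then gives
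$$e_\lambda\le\frac{j-1}2+\frac{d-j-1}2=\frac d2-1 .$$
\end{proof}

\subsection{Examples}

In both examples the line at infinity is chosen generically.

\begin{example}
Let $d=2m\geq4$, and let $V$ be the union of the conics $x_1x_2=t_lx_0^2$, for distinct non-zero $t_1,\dots,t_m$. The functions $u=x_1x_2/x_0^2$ and $v=z/x_0$ map $X$ dominantly to the curve $v^{d}=\prod_l(u-t_l)$. For odd $j$, the forms $u^s\,\mathrm du/v^j$ with $0\le s\le(j-3)/2$ are regular on the smooth projective model of this curve. Hence $\dim\Theta_j\ge(j-1)/2$, and $e_\lambda\ge d/2-1$ for $\lambda=e^{2\pi ij/d}$. So the bounds $(j-1)/2$ and $d/2-1$ in Theorem \ref{t:inf} cannot be lowered.
\end{example}

\begin{example}
The dual of a smooth cubic is a sextic with nine cusps, and its Alexander polynomial is $(t^2-t+1)^3$; see \cite{CL,Kl}. For $\lambda$ of order six, each cusp has $J_\lambda(x)=1$, and $e_\lambda=h^{0,1}_{5/6}(\U^c)=3$. The two entries of \eqref{eq:LM} are $9$ and $4$. Theorems \ref{t:square} and \ref{t:inf} replace each of them by the exact value $3$. Since $3>d/2-1$, the exception for order six is necessary.
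\end{example}

\end{document}
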